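\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Complex-Analytic Approach to the Parisi PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Parisi PDE; Cole--Hopf transformation; mean field spin glasses}
\subjclass[2020]{Primary: 35K58, 82B44; Secondary: 35Q82, 60K35}

\begin{abstract}
Jagannath and Tobasco proved that the Parisi PDE has a unique weak solution, and that this solution is smooth in space. We give a short, self-contained proof of their theorem. The Cole--Hopf transformation preserves the class of holomorphic functions on the strip $\abs{\im z}<\pi/2$ that satisfy $\abs{\im f(z)}\le\abs{\im z}$. This one inequality bounds all spatial derivatives at once, which gives existence and regularity. Uniqueness follows from an integration by parts. The proof also shows that the solution is analytic in space, with explicit bounds that do not depend on the model.
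\end{abstract}
\maketitle

\section{Introduction}

The mixed $p$-spin model is specified by an external field $h\ge0$ and a power series $\xi(t)=\sum_{p\ge1}\beta_p^2t^p$ that converges at some point larger than $1$. Its Hamiltonian $H_N$ is the Gaussian process on $\{-1,1\}^N$ with mean $h\sum_i\sigma_i$ and covariance $N\xi(\sigma^1\cdot\sigma^2/N)$. For a probability measure $\mu$ on $[0,1]$, write $m(t)=\mu[0,t]$ and let $u=u_\mu$ solve the \emph{Parisi PDE}
\begin{equation}\label{eq:pde}
\begin{cases}
\partial_tu+\dfrac{\xi''(t)}{2}\left(u_{xx}+m(t)u_x^2\right)=0 & (t,x)\in(0,1)\times\R\\[4pt]
u(1,x)=\log\cosh x & x\in\R.
\end{cases}
\end{equation}
The \emph{Parisi functional} is
\[
\cP(\mu)=u_\mu(0,h)-\frac12\int_0^1\xi''(t)\,m(t)\,t\,dt .
\]
Parisi's formula \cite{MPV}, a theorem of Talagrand \cite{TalPF} and Panchenko \cite{PanchPF}, says (for $\beta_1=0$) that the free energy $N^{-1}\log\sum_\sigma e^{H_N(\sigma)}$ converges to $\log2+\inf_\mu\cP(\mu)$.

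The function $u_\mu$ was originally defined by an explicit recursion for finitely supported $\mu$, and then extended by continuity \cite{Guerra}. Jagannath and Tobasco \cite{JT} characterized it directly through the equation. Their main theorem is the following; its precise form is Theorem \ref{thm:precise} below.

\begin{thm}\label{thm:main}
For every $\xi$ and $\mu$, equation \eqref{eq:pde} has exactly one weak solution. This solution is continuous, smooth in $x$, and differentiable in $t$ wherever $m$ is continuous.
\end{thm}

Two routes to results of this kind are in use. The proof in \cite{JT} changes time, passes to Duhamel's formula, and builds a short-time solution by a contraction in mixed $L^\infty$ and $L^2$ norms. It continues the solution using a maximum principle and an energy estimate, gains derivatives by a bootstrap, and proves uniqueness by a second contraction estimate. The other route solves the equation by the Cole--Hopf transformation when $m$ is a step function, and then passes to a limit. There the work lies in controlling the higher derivatives uniformly along the approximation. For \eqref{eq:pde} and its variants, this has been done by direct computation \cite{AC13}, by induction on the order of the derivative \cite{CHL}, by heat semigroup smoothing \cite{JS}, and through Ruelle probability cascades \cite{CM}. Recent work on Parisi measures, such as \cite{LopAT,LopFRSB}, takes its regularity theory from \cite{JT} and \cite{AC13}.

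We follow the second route in outline, but we do not estimate any derivative through the equation. Instead we let the space variable be complex and use the inequality
\[
\abs{\im u(t,z)}\le\abs{\im z}\qquad\text{for }\abs{\im z}<\pi/2 .
\]
After exponentiation it says that certain numbers lie in a convex sector, so it survives the averaging in each Cole--Hopf step. A bound on the imaginary part of a holomorphic function bounds all of its derivatives. Existence and regularity then follow from the Arzel\`a--Ascoli theorem. For uniqueness, we multiply the equation for the difference $w$ of two solutions by $we^{-\abs{x}}$ and integrate by parts. The proof needs no fixed point theorem, maximum principle, heat kernel estimate, bootstrap or stochastic calculus, and the possible vanishing of $\xi''$ plays no role in it.

Real-variable inequalities preserved by the Cole--Hopf step, such as $\abs{f'}\le1$ and $0<f''\le1-(f')^2$, are well known; see \cite[Lemma 14.7.16]{TalBook} and \cite[Appendix A.3]{AL}. Confining the terms of a sum to a sector, so that the sum cannot vanish, is a familiar device in the study of partition functions \cite{Barvinok}. Our derivative bound is the classical Borel--Carath\'eodory argument, and our uniqueness proof is the standard energy method with a weight. What we contribute is the invariant class of Lemma \ref{lem:invariance} and its use in place of the regularity theory. We are not aware of an earlier proof along these lines.

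Theorem \ref{thm:main} is proved in Section \ref{sec:wp}. Its main application in \cite{JT} is the following theorem of Auffinger and Chen \cite{AC14}.

\begin{thm}\label{thm:convex}
If $\xi''$ is not identically zero, then $\cP$ is strictly convex.
\end{thm}

The hypothesis only excludes the case where $\cP$ is constant. For completeness, Section \ref{sec:convex} derives Theorem \ref{thm:convex} from our construction, following the argument of \cite{AC14,JT}.

\section{Well-posedness of the Parisi PDE}\label{sec:wp}

We use the notion of solution from \cite{JT}. A continuous function $v$ on $[0,1]\times\R$ solves $\partial_tv+\frac{\xi''}{2}(v_{xx}+F)=0$ \emph{weakly}, with terminal data $g$, if
\begin{equation}\label{eq:weak}
\int_0^1\!\!\int_\R\Big(-v\,\partial_t\phi+\frac{\xi''(t)}{2}\big(v\,\phi_{xx}+F\phi\big)\Big)\,dx\,dt+\int_\R g(x)\phi(1,x)\,dx=0
\end{equation}
for all $\phi\in C_c^\infty((0,1]\times\R)$. A \emph{weak solution of the Parisi PDE} is a continuous function $u:[0,1]\times\R\to\R$ whose weak derivative $u_x$ is essentially bounded, and for which \eqref{eq:weak} holds with $v=u$, $F=mu_x^2$ and $g=\log\cosh$.

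\begin{thm}\label{thm:precise}
The Parisi PDE has exactly one weak solution $u$. It has the following properties.
\begin{enumerate}
\item[(i)] For $j\ge1$, $\partial_x^ju\in C_b([0,1]\times\R)$. In fact, $\abs{u_x}\le1$ and $\abs{\partial_x^ju}\le\pi\,j!\,(2/\pi)^j$.
\item[(ii)] For $j\ge0$, $\partial_t\partial_x^ju\in L^\infty([0,1]\times\R)$. At every point of $(0,1)\times\R$ the one-sided time derivatives exist, and
\[
\partial_t^\pm\partial_x^ju+\frac{\xi''(t)}{2}\left(\partial_x^{j+2}u+m(t\pm)\,\partial_x^j(u_x^2)\right)=0 .
\]
In particular, $\partial_x^ju$ is differentiable in $t$ wherever $m$ is continuous.
\item[(iii)] For $j\ge1$, the function $v=\partial_x^ju$ solves $\partial_tv+\frac{\xi''}{2}\big(v_{xx}+m\,\partial_x^j(u_x^2)\big)=0$ weakly, with terminal data $(\log\cosh)^{(j)}$.
\end{enumerate}
\end{thm}

\begin{rem}
This contains all of \cite[Theorem 4]{JT}, and adds the explicit constants in (i). We will see that $u(t,\cdot)$ is holomorphic on $\abs{\im z}<\pi/2$. No wider strip works for all $\mu$, since $\mu=\delta_0$ gives $u(t,z)=\log\cosh z+\frac12(\xi'(1)-\xi'(t))$.
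\end{rem}

\subsection{An invariant class}

Let $S=\{z\in\C:\abs{\im z}<\pi/2\}$, and define
\[
\cK=\big\{f:S\to\C\text{ holomorphic}\ :\ \abs{\im f(z)}\le\abs{\im z}\text{ for all }z\in S\big\}.
\]
A \emph{substrip} is a set $\{\abs{\im z}\le a\}$ with $a<\pi/2$. Logarithms are always principal.

\begin{lem}\label{lem:bounds}
Every $f\in\cK$ is real on $\R$, satisfies $\abs{f'}\le1$ on $\R$, and obeys
\[
\abs{f^{(j)}(z)}\le\frac{\pi\,j!}{(\pi/2-\abs{\im z})^j}\qquad\text{for all }z\in S,\ j\ge1 .
\]
\end{lem}

\begin{proof}
Taking $\im z=0$ shows that $f$ is real on $\R$, and hence $\abs{f'(x)}=\lim_{y\to0}\abs{\im f(x+iy)}/\abs{y}\le1$. For $r<\pi/2-\abs{\im z}$, inserting the Taylor series of $f$ into $\im f=(f-\bar f)/2i$ gives
\[
\frac{f^{(j)}(z)}{j!}\,r^j=\frac{i}{\pi}\int_0^{2\pi}\im f(z+re^{i\theta})\,e^{-ij\theta}\,d\theta,\qquad j\ge1 .
\]
Since $\abs{\im f}\le\pi/2$, the right side has modulus at most $\pi$. Now let $r\uparrow\pi/2-\abs{\im z}$.
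\end{proof}

Let $Z$ be a real standard Gaussian. For $c\in[0,1]$ and $r\ge0$, the \emph{Cole--Hopf step} is
\[
T^c_rf(z)=\frac1c\log\E\,e^{cf(z+\sqrt r Z)}\quad\text{if }c>0,\qquad T^0_rf(z)=\E f(z+\sqrt rZ).
\]

\begin{lem}\label{lem:invariance}
The function $\log\cosh$ belongs to $\cK$. If $f\in\cK$, then $T_r^cf$ is well defined and belongs to $\cK$.
\end{lem}

\begin{proof}
For $0\le\theta<\pi/2$, the sector
\[
\Gamma_\theta=\{\zeta\in\C:\re\zeta>0,\ \abs{\im\zeta}\le\tan\theta\,\re\zeta\}
\]
is closed under taking expectations. The logarithm is holomorphic on the right half-plane, and $\abs{\im\log\zeta}\le\theta$ on $\Gamma_\theta$.

Fix $z\in S$ and put $y=\abs{\im z}$. Both $e^z$ and $e^{-z}$ lie in $\Gamma_y$, hence so does their average $\cosh z$. This proves the first claim.

By Lemma \ref{lem:bounds}, $f$ grows at most linearly on substrips. So the expectations defining $T_r^cf$ converge locally uniformly, are holomorphic in $z$, and are continuous in $(r,z)$. Adding $\sqrt rZ$ to $z$ does not change its imaginary part, so $\abs{\im f(z+\sqrt rZ)}\le y$. For $c=0$ we simply take expectations. For $c>0$, the random variable $e^{cf(z+\sqrt rZ)}$ lies in $\Gamma_{cy}$, and hence so does its expectation. Therefore $T^c_rf$ is holomorphic and $\abs{\im T_r^cf(z)}\le cy/c=y$.
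\end{proof}

\subsection{Existence and regularity}

We solve the equation in integrated form, on the whole strip.

\begin{prop}\label{prop:exist}
There is a continuous function $u:[0,1]\times S\to\C$ such that $u(t,\cdot)\in\cK$ for every $t$, and
\begin{equation}\label{eq:int}
u(t,z)=\log\cosh z+\int_t^1\frac{\xi''(s)}{2}\left(u_{zz}+m(s)u_z^2\right)(s,z)\,ds\qquad\text{on }[0,1]\times S.
\end{equation}
\end{prop}

\begin{proof}
Let $f\in\cK$ and $U(r,z)=T_r^cf(z)$. Then $U(0,\cdot)=f$. For $r>0$, the Gaussian average $H=e^{cU}$ (or $H=U$, if $c=0$) solves the heat equation $\partial_rH=\frac12H_{zz}$. Equivalently,
\begin{equation}\label{eq:CH}
\partial_rU=\tfrac12\left(U_{zz}+cU_z^2\right).
\end{equation}

Suppose first that $m$ is a step function, equal to $c_k\in[0,1]$ on $(q_k,q_{k+1})$, where $0=q_0<\dots<q_\ell=1$. Starting from $u(1,\cdot)=\log\cosh$ and working backwards, set
\[
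u(t,\cdot)=T^{c_k}_{\xi'(q_{k+1})-\xi'(t)}\,u(q_{k+1},\cdot)\qquad\text{for }q_k\le t\le q_{k+1}.
\]
This function is continuous, and $u(t,\cdot)\in\cK$ for all $t$ by Lemma \ref{lem:invariance}. Integrating \eqref{eq:CH} on each interval gives \eqref{eq:int}.

For general $m$, let $u_n$ be the solution just constructed for the step function $m_n=\lfloor nm\rfloor/n$. By Lemma \ref{lem:bounds}, $\partial_zu_n$ and $\partial_z^2u_n$ are bounded on each substrip, uniformly in $n$ and $t$. By \eqref{eq:int}, the $u_n$ are therefore uniformly Lipschitz in $(t,z)$ there. They all agree at $t=1$, so by the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly on $[0,1]\times S$ to a continuous function $u$. By Cauchy's formula, $u(t,\cdot)$ is holomorphic and all $z$-derivatives converge as well. Thus $u(t,\cdot)\in\cK$. Since $m_n\to m$, equation \eqref{eq:int} passes to the limit by bounded convergence.
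\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}, except for uniqueness]
Restrict the function $u$ of Proposition \ref{prop:exist} to $[0,1]\times\R$, where it is real. Its spatial derivatives are jointly continuous by Cauchy's formula, and Lemma \ref{lem:bounds} gives the bounds in (i). These bounds allow us to differentiate \eqref{eq:int} under the integral sign: for every $j\ge0$,
\begin{equation}\label{eq:intj}
\partial_x^ju(t,x)=(\log\cosh)^{(j)}(x)+\int_t^1\frac{\xi''(s)}{2}\left(\partial_x^{j+2}u+m(s)\,\partial_x^j(u_x^2)\right)(s,x)\,ds .
\end{equation}
The integrand is bounded, and every factor in it is continuous except for $m$, which has one-sided limits. This gives (ii). Finally, multiply \eqref{eq:intj} by $\partial_t\phi$ and integrate by parts in $t$ and $x$. For $j=0$ this shows that $u$ is a weak solution of the Parisi PDE, and for $j\ge1$ it gives (iii).
\end{proof}

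\subsection{Uniqueness}

The next lemma completes the proof of Theorem \ref{thm:precise}, and with it that of Theorem \ref{thm:main}.

\begin{lem}\label{lem:unique}
Any two weak solutions $u,v$ of the Parisi PDE are equal.
\end{lem}

\begin{proof}
Put $w=u-v$ and $b=m(u_x+v_x)$, so that $m(u_x^2-v_x^2)=bw_x$. The functions $w_x$ and $b$ are essentially bounded. Since $w$ is continuous, it follows that $\abs{w}\le C(1+\abs x)$.

Let $\eta_\eps$ be a standard mollifier on $\R$, and let a superscript $\eps$ denote convolution with $\eta_\eps$ in space. Subtract the identities \eqref{eq:weak} for $u$ and $v$, and use the test function $\phi(s,y)=\eta_\eps(x-y)\int_0^s\psi$ with $\psi\in C_c^\infty(0,1)$. By Fubini's theorem, the two sides of
\[
w^\eps(t,x)=\int_t^1\frac{\xi''(s)}{2}\big(w^\eps_{xx}+(bw_x)^\eps\big)(s,x)\,ds
\]
have the same integral against $\psi(t)\,dt$. Both are continuous in $t$, so they agree everywhere.

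For fixed $\eps$ the integrand is bounded, because $w^\eps_{xx}=w_x*\eta_\eps'$. The chain rule therefore gives $w^\eps(t,x)^2=\int_t^1\xi''w^\eps\big(w^\eps_{xx}+(bw_x)^\eps\big)\,ds$. Integrating against $e^{-\abs x}dx$, and once by parts, we obtain
\[
\int_\R w^\eps(t,x)^2e^{-\abs x}dx=\int_t^1\xi''(s)\int_\R\Big(-(w^\eps_x)^2+\sgn(x)\,w^\eps w^\eps_x+w^\eps(bw_x)^\eps\Big)e^{-\abs x}\,dx\,ds .
\]
As $\eps\to0$, each mollified function converges almost everywhere, and dominated convergence applies. The expression in parentheses tends to
\[
-w_x^2+(\sgn x+b)\,ww_x\le\tfrac14(1+\|b\|_\infty)^2w^2 .
\]
Hence the bounded function $E(t)=\int_\R w(t,x)^2e^{-\abs x}dx$ satisfies $E(t)\le C'\int_t^1E(s)\,ds$. By Gronwall's inequality $E=0$, so $w=0$.
\end{proof}

\subsection{Continuous dependence}

The same two arguments identify $u_\mu$ with the function that is classically defined by extension from finitely supported measures.

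\begin{cor}
If $\mu_n\to\mu$ weakly, then $\partial_x^ju_{\mu_n}\to\partial_x^ju_\mu$ locally uniformly on $[0,1]\times\R$ for every $j\ge0$.
\end{cor}

\begin{proof}
The distribution functions converge almost everywhere. So the last paragraph of the proof of Proposition \ref{prop:exist} applies to any subsequence of $(u_{\mu_n})$, and by Lemma \ref{lem:unique} the limit is always $u_\mu$.
\end{proof}

\section{Strict convexity}\label{sec:convex}

The argument of this section is the control argument of \cite{AC14}, in the form given in \cite{JT}.

Let $W$ be a Brownian motion, and let $dY_t=b_t\,dt+\sqrt{\xi''(t)}\,dW_t$ with $b$ bounded and progressively measurable. For $u=u_\mu$ and $j\ge0$, we have
\begin{equation}\label{eq:ito}
d\,\partial_x^ju(t,Y_t)=\Big(b_t\,\partial_x^{j+1}u-\frac{\xi''(t)}{2}m(t)\,\partial_x^j(u_x^2)\Big)dt+\sqrt{\xi''(t)}\,\partial_x^{j+1}u\,dW_t ,
\end{equation}
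where the right side is evaluated at $(t,Y_t)$. Indeed, if $m$ is a step function, then by \eqref{eq:intj} this is the usual It\^o formula on each step. The general case follows from the approximation in Proposition \ref{prop:exist}, by bounded convergence and the It\^o isometry.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
The second term of $\cP$ is affine in $\mu$, so it suffices to treat $u_\mu(0,h)$. Let $\nu_0\ne\nu_1$, $0<\theta<1$, $\mu=(1-\theta)\nu_0+\theta\nu_1$ and $u=u_\mu$. Let $X$ solve
\[
dX_t=\xi''(t)m(t)u_x(t,X_t)\,dt+\sqrt{\xi''(t)}\,dW_t,\qquad X_0=h,
\]
whose drift is bounded and Lipschitz in space. Put $\alpha_t=u_x(t,X_t)$ and $\kappa_t=u_{xx}(t,X_t)$. By \eqref{eq:ito} with $j=1$, we have $d\alpha_t=\sqrt{\xi''(t)}\,\kappa_t\,dW_t$. By \eqref{eq:ito} with $j=2$, the bounded process $\kappa$ has drift $-\xi''m\kappa^2\le0$. It is thus a supermartingale ending at $\cosh^{-2}X_1>0$, so $\kappa_t>0$ almost surely.

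For any probability measure $\nu$ on $[0,1]$, define
\begin{align*}
Y^\nu_t&=h+\int_0^t\xi''(s)\nu[0,s]\alpha_s\,ds+\int_0^t\sqrt{\xi''(s)}\,dW_s,\\
J(\nu)&=\E\log\cosh Y_1^\nu-\frac12\int_0^1\xi''(s)\nu[0,s]\,\E\alpha_s^2\,ds .
\end{align*}
Applying \eqref{eq:ito} with $j=0$ to $u_\nu$ and $Y^\nu$, and completing the square, gives
\[
u_\nu(0,h)=J(\nu)+\frac12\,\E\int_0^1\xi''(s)\nu[0,s]\big(\alpha_s-\partial_xu_\nu(s,Y_s^\nu)\big)^2ds\ \ge\ J(\nu).
\]
Equality holds for $\nu=\mu$, because $Y^\mu=X$.

Let $D(t)=\int_t^1\xi''(s)(\nu_1[0,s]-\nu_0[0,s])\,ds$. This continuous function is not identically zero, since $\nu_0\neq\nu_1$ and $\xi''>0$ on $(0,1]$. Integration by parts gives $Y_1^{\nu_1}-Y_1^{\nu_0}=D(0)\alpha_0+\int_0^1D\,d\alpha$, which has variance $\int_0^1D(t)^2\xi''(t)\,\E\kappa_t^2\,dt>0$. So $Y_1^{\nu_1}\ne Y_1^{\nu_0}$ with positive probability. As $Y_1^\nu$ is affine in $\nu$ and $\log\cosh$ is strictly convex,
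\[
u_\mu(0,h)=J(\mu)<(1-\theta)J(\nu_0)+\theta J(\nu_1)\le(1-\theta)u_{\nu_0}(0,h)+\theta u_{\nu_1}(0,h).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} P.~M. Aronow and P.~Lopatto, \emph{Replica symmetry breaking at arbitrary depth}, arXiv:2609.05317.

\bibitem{AC13} A.~Auffinger and W.-K. Chen, \emph{On properties of Parisi measures}, Probab. Theory Related Fields \textbf{161} (2015), 817--850.

\bibitem{AC14} A.~Auffinger and W.-K. Chen, \emph{The Parisi formula has a unique minimizer}, Comm. Math. Phys. \textbf{335} (2015), 1429--1444.

\bibitem{Barvinok} A.~Barvinok, \emph{Combinatorics and Complexity of Partition Functions}, Springer, 2016.

\bibitem{CM} H.-B. Chen and J.-C. Mourrat, \emph{Simultaneous replica-symmetry breaking for vector spin glasses}, arXiv:2411.14105.

\bibitem{CHL} W.-K. Chen, M.~Handschy and G.~Lerman, \emph{On the energy landscape of the mixed even $p$-spin model}, Probab. Theory Related Fields \textbf{171} (2018), 53--95.

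\bibitem{Guerra} F.~Guerra, \emph{Broken replica symmetry bounds in the mean field spin glass model}, Comm. Math. Phys. \textbf{233} (2003), 1--12.

\bibitem{JS} A.~Jagannath and S.~Sen, \emph{On the unbalanced cut problem and the generalized Sherrington--Kirkpatrick model}, arXiv:1707.09042.

\bibitem{JT} A.~Jagannath and I.~Tobasco, \emph{A dynamic programming approach to the Parisi functional}, Proc. Amer. Math. Soc. \textbf{144} (2016), 3135--3150; arXiv:1502.04398.

\bibitem{LopAT} P.~Lopatto, \emph{Replica symmetry up to the de Almeida--Thouless line in the Sherrington--Kirkpatrick model}, arXiv:2604.11921.

\bibitem{LopFRSB} P.~Lopatto, \emph{Full replica symmetry breaking in the Sherrington--Kirkpatrick model}, arXiv:2607.11756.

\bibitem{MPV} M.~M\'ezard, G.~Parisi and M.~A. Virasoro, \emph{Spin Glass Theory and Beyond}, World Scientific, 1987.

\bibitem{PanchPF} D.~Panchenko, \emph{The Parisi formula for mixed $p$-spin models}, Ann. Probab. \textbf{42} (2014), 946--958.

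\bibitem{TalPF} M.~Talagrand, \emph{The Parisi formula}, Ann. of Math. (2) \textbf{163} (2006), 221--263.

\bibitem{TalBook} M.~Talagrand, \emph{Mean Field Models for Spin Glasses. Volume II}, Springer, 2011.

\end{thebibliography}

\end{document}
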